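\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Stationary harmonic functions and growth]{Stationary harmonic functions on groups of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Cayley graph of a linear or solvable group of exponential growth carries a nonconstant random harmonic function whose law is invariant under the group. The function can be chosen with a finite moment of any given order less than one. Such functions were known to exist when the Poisson boundary is nontrivial; ours exist also when it is trivial. In polynomial growth, we show that a logarithmic moment rules them out, so among linear and solvable groups they characterize exponential growth. On an arbitrary group of exponential growth, they exist after an arbitrarily small perturbation of the random walk.
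\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Let $\Gamma$ be a finitely generated group with identity $o$. A \textbf{step distribution} is a symmetric probability measure $\mu$ on $\Gamma$ whose support is finite and generates $\Gamma$. The main example is the uniform measure on the generators of a Cayley graph. Set
\begin{equation*}
Pu(x)\coloneqq\sum_{s\in\Gamma}\mu(s)\,u(xs)\qquad\text{and}\qquad\Delta\coloneqq P-I\,,
\end{equation*}
and call $u\colon\Gamma\to\R$ \textbf{harmonic} when $\Delta u=0$. A \textbf{stationary harmonic function} is a random function $h\colon\Gamma\to\R$ that is almost surely harmonic and has the same law as $h(\gamma\,\cdot)$ for every $\gamma\in\Gamma$.

Levine, Murugan, Peres and Ugurcan~\cite{LMPU} raised the problem of deciding when a random harmonic function must be constant. Two cases are understood. If the Poisson boundary of $(\Gamma,\mu)$ is nontrivial, then there is a nonconstant stationary harmonic function; this is a theorem of Holroyd, Levine and Murugan~\cite{HLM}, as reported in~\cite{BR}. If $\Gamma=\Z^d$, or more generally if $\Gamma$ is virtually abelian, then there is none, by a recent theorem of Bou-Rabee~\cite[Theorem~1.1 and Corollary~1.4]{BR}. These results leave open the other groups with trivial boundary, and they are consistent with the possibility that the boundary decides the question.

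\subsection{Main results}\label{s.results}

We show that it does not. For linear and solvable groups, the deciding property is volume growth.

\begin{theorem}\label{t.main}
Let $\Gamma$ be a finitely generated group that is linear over some field or virtually solvable, and let $\mu$ be any step distribution.
\begin{enumerate}
\item[(a)] If $\Gamma$ has exponential growth, then for every $\alpha\in(0,1)$ there is a stationary harmonic function $h$ that is almost surely nonconstant and satisfies $\E|h(o)|^\alpha<\infty$.
\item[(b)] Otherwise, $\Gamma$ has polynomial growth of some degree $d$, and every stationary harmonic function with $\E(\log^+|h(o)|)^d<\infty$ is almost surely constant.
\end{enumerate}
\end{theorem}

Part~(a) applies to the lamplighter group $(\Z/2)\wr\Z$, to the Baumslag--Solitar groups $BS(1,n)$ with $n\geq2$, and to all polycyclic groups of exponential growth. On these groups every step distribution has trivial Poisson boundary~\cite{KV,Kaimanovich}. By pulling back, part~(a) also applies to every finitely generated group that has a linear or virtually solvable quotient of exponential growth. The range of $\alpha$ is sharp on every group: if $\E|h(o)|<\infty$, then $h$ evaluated along an independent random walk is a stationary martingale, and is therefore constant.

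The main work is to construct harmonic functions that are localized near the level sets of a function $\ell$. The maximum principle forbids decay on both sides of a level set, but it allows decay in probability.

\begin{theorem}\label{t.local}
Let $\Gamma$ be finitely generated, virtually solvable and of exponential growth, let $\mu$ be a step distribution, and let $\alpha\in(0,1)$. There are a function $\ell\colon\Gamma\to\R$, constants $C,c>0$, and random harmonic functions $(k_j)_{j\in\Z}$ such that
\begin{equation}\label{e.decay}
\E|k_j(x)|^\alpha\leq Ce^{-c|\ell(x)-j|}\qquad\text{for all }x\in\Gamma\text{ and }j\in\Z\,.
\end{equation}
Moreover, if $j\leq\ell(x)<j+1$, then there is $x'$ within distance $C$ of $x$ with
\begin{equation}\label{e.nondeg}
\PP\bigl(|k_j(x)-k_j(x')|\geq1\bigr)\geq c\,.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t.main}(a), assuming Theorem~\ref{t.local}]
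Suppose first that $\Gamma$ is virtually solvable. Take the $k_j$ independent, let $\sigma_j$ be independent uniform signs, and set $h_0\coloneqq\sum_j\sigma_jk_j$. By~\eqref{e.decay}, the series converges almost surely and $\sup_x\E|h_0(x)|^\alpha<\infty$. By~\eqref{e.nondeg} and the symmetry of one sign, for every $x$ the oscillation of $h_0$ on the ball of radius $C$ about $x$ is at least $1$ with probability at least $c/2$. The group is amenable, so we may average the laws of $h_0(\gamma\,\cdot)$ over $\gamma$ in a sequence of right F{\o}lner sets. The averages are tight on $\R^\Gamma$. Any limit point is the law of a stationary harmonic function with a finite moment of order $\alpha$, which is nonconstant with probability at least $c/2$. Condition on this invariant event.

If $\Gamma$ is linear and not virtually solvable, then it contains a nonabelian free group~\cite{Tits}, so its Poisson boundary $(B,m)$ is nontrivial~\cite{KV}. This is the case of~\cite{HLM}; we give a construction since that manuscript is unpublished. Let $h(x)$ be the integral of the density $d(xm)/dm$ against a symmetric Cauchy random measure with control measure $m$. Each finite sum $\sum_xc_xh(x)$ is then a Cauchy variable whose scale is the total variation norm of $\sum_xc_x\,xm$. This norm is invariant under left translation. It vanishes for the sum $\Delta h(x)$, and it is positive for some difference $h(x)-h(o)$. So $h$ has the required properties.
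\end{proof}

The closest deterministic results concern other classes of harmonic functions. Nonconstant positive harmonic functions exist in exponential growth, by work of Bougerol and \'Elie~\cite{BE} for a class of subgroups of Lie groups and of Amir and Kozma~\cite{AK} for all finitely generated groups. Meyerovitch and Yadin~\cite{MY} constructed an infinite-dimensional space of harmonic functions of linear growth on solvable groups of exponential growth, and we use the same reduction to the affine group as they do. Positive functions cannot serve for Theorem~\ref{t.main}(a): if $h\geq0$ is stationary and harmonic, then each $\min(h,M)$ is superharmonic with constant mean, hence harmonic, hence constant.

\subsection{Arbitrary groups}\label{s.general-results}

Without any algebraic assumption, exponential growth suffices for a dense set of step distributions.

\begin{theorem}\label{t.general}
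Let $\Gamma$ be any finitely generated group of exponential growth, and let $\nu$ be a step distribution. For Lebesgue almost every $s\in(0,1)$, the step distribution
\begin{equation*}
\mu_s\coloneqq(1-s)\nu+s\,\nu*\nu
\end{equation*}
has a stationary harmonic function that is almost surely nonconstant and has a finite moment of some positive order.
\end{theorem}

The measures $\mu_s$ and $\nu$ have the same bounded harmonic functions, so the perturbation does not create a Poisson boundary.

Three questions remain open. We do not know whether Theorem~\ref{t.general} holds at $s=0$ for every group of exponential growth. We do not know whether the logarithmic moment in Theorem~\ref{t.main}(b) can be removed when $\Gamma$ is not virtually abelian. Our results also say nothing about groups of intermediate growth.

\subsection{Outline of the proof}\label{s.idea}

A solvable group of exponential growth virtually acts by affine maps on a local field. This gives each group element a position $\xi$ in the field and a level $\ell\in\R$. Along the random walk, the level is a martingale, and a step taken at level $\ell$ moves the position by $O(e^{-\ell})$. On the lamplighter group, the level is a multiple of the location of the lamplighter, and the position records the lamps. At high levels the position barely moves, so a harmonic function that is Lipschitz in $\xi$ is close to a harmonic function on a periodic network.

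Our building blocks are \emph{ramps}: functions on this network, such as $(\ell-j)_+$, that vanish below a level $j$ and are harmonic above it. We cut the field into cells of size $e^{-j}$ and multiply a ramp by an independent centered variable on each cell. In Section~\ref{s.affine}, we show that the result can be corrected to a harmonic function. The correction is comparable to the slope of the ramp, and it decays exponentially below level $j$. This is where exponential growth enters: a walk that climbs many levels spreads over exponentially many cells, whose contributions cancel.

In Section~\ref{s.ramps}, we show that a harmonic function on the periodic network is, at high levels, close to a sum of three ramps of small slope. In Section~\ref{s.proof}, we multiply each of these ramps, cell by cell, by a variable that equals $0$ with probability $1-\eps$ and $1/\eps$ otherwise. This preserves the mean, so it changes little at lower levels. At higher levels it usually halves the function, and the exceptions contribute $O(\eps^{1-\alpha})$ to the moment of order $\alpha$. Iterating gives~\eqref{e.decay}. The multipliers are those of a multiplicative cascade~\cite{KP}. The idea of shrinking a harmonic function by successive corrections in $L^\alpha$ with $\alpha<1$ goes back to Wolff~\cite{Wolff} and to Aleksandrov and Kargaev~\cite{AKar}, who used it on the boundary of a Euclidean half-space.

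Sections~\ref{s.poly} and~\ref{s.general} are independent of the rest. The first proves Theorem~\ref{t.main}(b) by counting sign changes, an idea taken from~\cite{BR}. The second proves Theorem~\ref{t.general} by a critical exponent argument in the style of Patterson~\cite{Patterson}.

\subsection{Notation and conventions}\label{s.notation}

\begin{itemize}
\item Distances in $\Gamma$ are word distances for the support of the step distribution, and $B_n$ is the ball of radius $n$ about $o$.
\item We write $t_+\coloneqq\max(t,0)$, $\log^+t\coloneqq(\log t)_+$ and $\log^-t\coloneqq(-\log t)_+$.
\item For a function $f$ of a variable $\xi$ in a field, $\nabla_bf(\xi)\coloneqq f(\xi+b)-f(\xi)$.
\item In Sections~\ref{s.affine}--\ref{s.proof}, the letters $C$ and $c$ denote positive constants that depend only on $\Gamma$, $\mu$ and the affine action. They never depend on a level or on the parameters $\eps$ and $L$.
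\end{itemize}

\section{The random walk in affine coordinates}\label{s.affine}

In Sections~\ref{s.affine}--\ref{s.proof}, the group $\Gamma$ is virtually solvable and has exponential growth. Replacing $\mu$ by $(\mu+\delta_o)/2$, we assume that $\mu(o)>0$.

\subsection{Levels and positions}

We use two algebraic facts. First, a finitely generated solvable group that is not virtually nilpotent has a finite-index subgroup that maps onto a group of affine maps $\xi\mapsto a\xi+b$ of a field, with image not virtually nilpotent. This is due to Groves~\cite{Groves}; see~\cite[Sections~4 and~5]{Breuillard} or~\cite{MY}. Second, if $a$ has infinite multiplicative order in a finitely generated field, then the field embeds in a local field in which $|a|\neq1$ \cite[Lemma~4.1]{Tits}.

We obtain a finite-index subgroup $\Gamma_0\leq\Gamma$, a local field $K$, and an action $\xi\mapsto a(\gamma)\xi+b(\gamma)$ of $\Gamma_0$ on $K$. The image is not virtually abelian, so $a(\Gamma_0)$ is infinite, and we choose $K$ so that $|a|$ is not identically $1$. If $K=\C$, then $|\cdot|$ is the usual modulus. After shrinking $\Gamma_0$, we have $a(\Gamma_0)\cong\Z^d$ for some $d\geq1$. Let $N\coloneqq\ker a$. The image of $\Gamma_0$ is not abelian, so some $n\in N$ has $b(n)\neq0$.

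Let $V\coloneqq N\backslash\Gamma$, with the right action of $\Gamma$ and the operators $P$ and $\Delta$ that it defines. The group $\Gamma_0/N\cong\Z^d$ acts freely on the left with finitely many orbits, so $V$ is a connected periodic network. Choose representatives $x_1,\dots,x_q$ of $\Gamma_0\backslash\Gamma$.

There is a harmonic map $\Phi\colon V\to\R^d$ that intertwines the left action with translations by a lattice. Indeed, the Laplacian of $N\gamma x_i\mapsto a(\gamma)\in\Z^d$ is periodic, and its sum over a period vanishes because $\mu$ is symmetric. So a periodic correction removes it. After a linear change of coordinates, $\Phi=(\ell,y)$ takes values in $\R\times\R^{d-1}$ and satisfies, for some $\sigma>0$,
\begin{equation}\label{e.coords}
\ell(\gamma v)=\ell(v)-\log|a(\gamma)|\qquad\text{and}\qquad\frac1q\sum_{i=1}^q\sum_s\mu(s)\bigl(\Phi(Nx_is)-\Phi(Nx_i)\bigr)^{\otimes2}=2\sigma I\,.
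\end{equation}
We call $\ell$ the \textbf{level}.

The \textbf{position} of $x=\gamma x_i$ is $\xi(x)\coloneqq b(\gamma)$. If $x_ig=\gamma'x_{i'}$ with $\gamma'\in\Gamma_0$, then $\xi(xg)-\xi(x)=a(\gamma)b(\gamma')$. This depends only on $v=Nx$ and $g$, and we denote it by $b(v,g)$. Thus $\Gamma$ acts on the right on
\begin{equation*}
\X\coloneqq K\times V\qquad\text{by}\qquad(\xi,v)g\coloneqq(\xi+b(v,g),vg)\,.
\end{equation*}
The operators $P$ and $\Delta$ on $\X$ commute with every $\nabla_b$. A harmonic function on $\X$ pulls back to a harmonic function on $\Gamma$ under $x\mapsto(\xi(x),Nx)$, so we work on $\X$.

By~\eqref{e.coords}, there is $r\geq1$ such that, for all $v\in V$ and all $s$ in the support of $\mu$,
\begin{equation}\label{e.steps}
|\ell(vs)-\ell(v)|\leq r\qquad\text{and}\qquad|b(v,s)|\leq re^{-\ell(v)}\,.
\end{equation}
For $v=N\gamma x_i$, let $n_v\coloneqq x_i^{-1}nx_i$. These elements form a finite set, and $b(v,n_v)=a(\gamma)b(n)$, so
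\begin{equation}\label{e.loops}
vn_v=v\qquad\text{and}\qquad ce^{-\ell(v)}\leq|b(v,n_v)|\leq Ce^{-\ell(v)}\,.
\end{equation}

For each $j\in\R$, fix a partition of unity $(\theta_p)_{p\in\Lambda_j}$ on $K$, indexed by a set $\Lambda_j\subset K$, with the following properties. The function $\theta_p\geq0$ vanishes where $|\xi-p|>e^{-j}$. For each $R$, a ball of radius $Re^{-j}$ contains at most $C(R)$ points of $\Lambda_j$. Finally,
\begin{equation}\label{e.theta}
|\nabla_b\theta_p|\leq Ce^j|b|\qquad\text{and}\qquad|\nabla_b\nabla_{b'}\theta_p|\leq Ce^{2j}|b|\,|b'|\qquad(b,b'\in K)\,.
\end{equation}
For $K=\R$ or $\C$, rescale a smooth periodic partition of unity. For the other local fields, take the indicator functions of the closed balls of radius $e^{-j}$.

Replacing $\ell$ by $\ell-j$ and $|\cdot|$ by $e^j|\cdot|$ preserves~\eqref{e.steps}--\eqref{e.theta} with the same constants. We use this to reduce statements about a level $j$ to the case $j=0$.

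\subsection{The Green function}

Let $X_t=(\xi_t,v_t)$ be the random walk on $\X$, let $\ell_t\coloneqq\ell(v_t)$, and let $\tau_j\coloneqq\inf\{t\geq0:\ell_t\leq j\}$.

\begin{lemma}\label{l.levels}
Almost surely, $\ell_t$ is unbounded above and below. A walk from $v$ with $j<\ell(v)<j+L$ reaches $\{\ell\geq j+L\}$ before time $\tau_j$ with probability at most $(\ell(v)-j+r)/L$. For all $v$ and all $j'\geq j$,
\begin{equation*}
\E_v\,\#\{t<\tau_j:j'\leq\ell_t\leq j'+1\}\leq C(1+j'-j)\,.
\end{equation*}
\end{lemma}

\begin{proof}
The level is a martingale with increments at most $r$. By periodicity, from every vertex it drops by $2$ within $C$ steps with probability at least $c$. So it does not converge, and hence it oscillates. The second claim is optional stopping. For the third, consider a visit to $\{j'\leq\ell\leq j'+1\}$. With probability at least $c$, the walk enters $\{\ell\leq j'-1\}$ within $C$ steps. By optional stopping, it then reaches $\{\ell\leq j\}$ before $\{\ell\geq j'\}$ with probability at least $1/(j'-j+r)$. The Markov property gives the bound.
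\end{proof}

Let $D\coloneqq2+re^r$. For $p\in\Lambda_j$, define
\begin{equation*}
\phi_p(\xi,v)\coloneqq e^{-(\ell(v)-j)/2}\,\one\{|\xi-p|\leq De^{-j},\ \ell(v)\geq j-D\}\qquad\text{and}\qquad G_p\coloneqq\sum_{t\geq0}P^t\phi_p\,.
\end{equation*}
The sum of $G_p(x)$ over $p$ is infinite, because the level is recurrent. The next lemma shows that the sum of squares is finite.

\begin{lemma}\label{l.green}
There is $\beta\in(0,1/4]$ such that, for all $j\in\R$ and $x=(\xi,v)\in\X$,
\begin{equation*}
\biggl(\sum_{p\in\Lambda_j}G_p(x)^2\bigl(1+e^j|\xi-p|\bigr)^{2\beta}\biggr)^{1/2}\leq Ce^{-\beta(j-\ell(v))_+}\,.
\end{equation*}
\end{lemma}

\begin{proof}
Take $j=0$. Since $\mu(o)>0$, some convolution power $\mu^{*m_0}$ charges $o$ and every $n_v$. By~\eqref{e.steps}, the function $\sum_{i<m_0}P^i\phi_p$ is at most a constant times a function of the same form as $\phi_p$, with a larger $D$. So, after increasing $r$ and $D$ within this proof, we may assume that $\mu$ itself charges $o$ and every $n_v$.

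Cut time into the intervals $I_0\coloneqq[0,\tau_{-1})$ and $I_m\coloneqq[\tau_{-m},\tau_{-m-1})$ for $m\geq1$, and let
\begin{equation*}
G_{p,m}\coloneqq\E_x\sum_{t\in I_m}\phi_p(X_t)\qquad\text{and}\qquad T_m\coloneqq\sum_{t\in I_m}e^{-\ell_t/2}\,\one\{\ell_t\geq-D\}\,.
\end{equation*}
If the last sum is taken over all $t<\tau_{-m-1}$, then its mean is at most $C(1+m)$ from every starting point, by Lemma~\ref{l.levels}. Expanding the square and using the Markov property gives
\begin{equation}\label{e.Tm}
\E_xT_m^2\leq C(1+m)^2\,.
\end{equation}

\step{1} We show that $\sup_pG_{p,m}\leq C(1+m)e^{-c_0m}$ for some $c_0>0$. Generate the walk as follows. Each step is independently declared a \emph{coin step} with a small fixed probability $c_1$. A coin step from $v$ multiplies by $o$ or by $n_v$, according to a fair coin. The other steps follow the law that makes the mixture equal to $\mu$. Let $\mathcal G$ be generated by everything except the outcomes of the coins. Coin steps do not move $v_t$, so the path $(v_t)$ is $\mathcal G$-measurable, and the coins are independent and fair given $\mathcal G$.

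Fix a large constant $M>r+D$. For $1\leq i\leq m/M-1$, let $t_i$ be the first time at which $-iM-r\leq\ell_t\leq-iM$. These are distinct finite stopping times. So the number $J$ of indices $i$ for which the step at time $t_i$ is a coin step is binomial, and $\E_x4^{-J}\leq Ce^{-2c_0m}$.

Suppose that $t\in I_m$ and $\ell_t\geq-D$. If there is any index $i$, then the walk has climbed from $\{\ell\leq-m\}$ to $\{\ell\geq-D\}$ by time $t$, so every $t_i$ is less than $t$. By~\eqref{e.loops}, a coin at time $t_i$ contributes to $\xi_t$ either $0$ or a $\mathcal G$-measurable amount of modulus between $ce^{iM}$ and $Ce^{iM}$. If $M$ is large, each of these moduli exceeds the sum of the smaller ones by more than $2D$. Hence, when all the other coins are fixed, at most one outcome of these $J$ coins gives $|\xi_t-p|\leq D$. Therefore $G_{p,m}\leq\E_x[T_m2^{-J}]$, and the claim follows from~\eqref{e.Tm} and the Cauchy--Schwarz inequality.

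\step{2} We sum over $p$ and $m$. Let $W_m\coloneqq\sum_{t<\tau_{-m-1}}|\xi_{t+1}-\xi_t|$. By~\eqref{e.steps} and Lemma~\ref{l.levels}, $\E_xW_m\leq Ce^m$. Each point of $K$ is within distance $D$ of at most $C$ points of $\Lambda_0$. So, for $\beta\leq1/4$, the Cauchy--Schwarz and Jensen inequalities give
\begin{equation*}
\sum_pG_{p,m}(1+|\xi-p|)^{2\beta}\leq C\,\E_x\bigl[T_m(1+W_m)^{2\beta}\bigr]\leq C(1+m)e^{2\beta m}\,.
\end{equation*}
Choose $\beta<c_0/4$. Multiplying by the bound of Step~1, we get
\begin{equation*}
\sum_pG_{p,m}^2(1+|\xi-p|)^{2\beta}\leq Ce^{-2\beta m}\,.
\end{equation*}
The interval $I_m$ is empty if $\ell(v)\leq-m-1$. Minkowski's inequality, applied to the sum over the remaining $m$, finishes the proof.
\end{proof}

\subsection{From ramps to harmonic functions}

Let $g$ be a function from $V$ to a Hilbert space. We call $g$ a \textbf{ramp at level $j$ of size $A$} if
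\begin{equation*}
g=0\ \text{ on }\{\ell\leq j\}\,,\qquad\Delta g=0\ \text{ on }\{\ell>j+r\}\qquad\text{and}\qquad\|g\|\leq Ae^{(\ell-j)/2}\,.
\end{equation*}
For $p\in\Lambda_j$, we write $\theta_pg$ for the function $(\xi,v)\mapsto\theta_p(\xi)g(v)$ on $\X$, and we set
\begin{equation*}
R_pg\coloneqq\sum_{t\geq0}P^t\Delta(\theta_pg)\,.
\end{equation*}

\begin{lemma}\label{l.complete}
If $g$ is a ramp at level $j$ of size $A$ and $p\in\Lambda_j$, then $\theta_pg+R_pg$ is harmonic on $\X$. For $|b|\leq e^{-j}$,
\begin{equation*}
\|R_pg\|\leq CA\,G_p\qquad\text{and}\qquad\|\nabla_bR_pg\|\leq CAe^j|b|\,G_p\,.
\end{equation*}
\end{lemma}

\begin{proof}
We have
\begin{equation*}
\Delta(\theta_pg)(\xi,v)=\theta_p(\xi)\Delta g(v)+\sum_s\mu(s)\,\nabla_{b(v,s)}\theta_p(\xi)\,g(vs)\,.
\end{equation*}
This vanishes unless $\ell(v)>j-r$ and $|\xi-p|\leq(D-1)e^{-j}$. The first term also vanishes unless $\ell(v)\leq j+r$. So~\eqref{e.steps} and~\eqref{e.theta} give $\|\Delta(\theta_pg)\|\leq CA\phi_p$ and $\|\nabla_b\Delta(\theta_pg)\|\leq CAe^j|b|\phi_p$. Apply $\sum_tP^t$, which commutes with $\nabla_b$, to obtain the two bounds. The series converges absolutely by Lemma~\ref{l.green}, and it telescopes to give $\Delta R_pg=-\Delta(\theta_pg)$.
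\end{proof}

\section{Approximation by ramps}\label{s.ramps}

This section concerns only the periodic network $V$. We first approximate a bounded harmonic function on a half-space by an entire one that is small near a prescribed level. When $d=1$, an affine function of $\ell$ does this, and the integrals over $\R^{d-1}$ below are evaluations at a point.

\begin{lemma}\label{l.runge}
There is $\kappa\geq1$ such that the following holds for all large $L$ and all $j\in\R$. There is a linear map $z\mapsto g$, from bounded harmonic functions on $\{\ell>j\}$ to harmonic functions on $V$, such that if $|z|\leq1$, then $|g|\leq Ce^{\kappa|\ell-j|/L}$ on $V$, and
\begin{equation*}
|g|\leq C/L\ \text{ on }\{|\ell-j-L|\leq r\}\qquad\text{and}\qquad|g-z|\leq1/4\ \text{ on }\{|\ell-j-2L|\leq r\}\,.
\end{equation*}
\end{lemma}

\begin{proof}
Take $j=0$. We imitate the Fourier solution of the corresponding Cauchy problem in $\R^d$, keeping only horizontal frequencies below $\kappa/L$. Until $\kappa$ is fixed in Step~3, we write $C_\kappa$ for constants that depend on it.

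\step{1} We construct exponential eigenfunctions. For $\zeta\in\C^d$, the operator $e^{-\zeta\cdot\Phi}Pe^{\zeta\cdot\Phi}$ preserves the $q$-dimensional space of periodic functions. At $\zeta=0$ it is symmetric and has the simple eigenvalue $1$. So for small $\zeta$ it has a holomorphic eigenvalue $1+\lambda(\zeta)$, with a holomorphic periodic eigenfunction $\psi_\zeta$ of mean $1$. Since $\Phi$ is harmonic, the first-order perturbation annihilates the constants. Together with~\eqref{e.coords}, this gives
\begin{equation*}
\psi_\zeta=1+O(|\zeta|^2)\qquad\text{and}\qquad\lambda(\zeta)=\sigma\,\zeta\cdot\zeta+O(|\zeta|^3)\,.
\end{equation*}
The function $f_\zeta\coloneqq e^{\zeta\cdot\Phi}\psi_\zeta$ satisfies $\Delta f_\zeta=\lambda(\zeta)f_\zeta$.

\step{2} We construct a harmonic kernel. Fix a smooth, real, even function $\chi$ on $\R^{d-1}$, supported in $\{|\omega|\leq1/2\}$, with $\chi(0)=1$. Write $\zeta=(\zeta_1,i\omega)$, and for $v\in V$ and $y'\in\R^{d-1}$ set
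\begin{equation*}
\mathcal K(v,y')\coloneqq\operatorname{Re}\int_{\R^{d-1}}\chi\Bigl(\frac\omega\kappa\Bigr)\frac{|\omega|\,e^{-i\omega\cdot y'}}{\sinh|\omega|}\biggl(\frac1{2\pi i}\oint_{|\zeta_1|=\kappa}\frac{\sigma e^{-\zeta_1}f_{\zeta/L}(v)}{L^2\lambda(\zeta/L)}\,d\zeta_1\biggr)\frac{d\omega}{(2\pi)^{d-1}}\,.
\end{equation*}
On the domain of integration, $|\zeta_1^2-|\omega|^2|\geq3\kappa^2/4$. So, for large $L$, the denominator does not vanish, and
\begin{equation*}
\frac{\sigma\psi_{\zeta/L}(v)}{L^2\lambda(\zeta/L)}=\frac1{\zeta_1^2-|\omega|^2}+O(C_\kappa/L)\,.
\end{equation*}
By Cauchy's estimates, the same error bound holds for the derivatives in $\omega$ up to order $d$. Applying $\Delta$ in $v$ cancels the denominator and leaves a holomorphic integrand, so $\mathcal K(\cdot,y')$ is harmonic.

Let $t\coloneqq\ell(v)/L-1$ and $Y\coloneqq y(v)/L-y'$. The main term of the contour integral can be computed by residues, and it contributes
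\begin{equation*}
\mathcal K_\infty(t,Y)\coloneqq\int_{\R^{d-1}}\chi\Bigl(\frac\omega\kappa\Bigr)\frac{\sinh(t|\omega|)}{\sinh|\omega|}\,e^{i\omega\cdot Y}\,\frac{d\omega}{(2\pi)^{d-1}}\,.
\end{equation*}
Integrating by parts $d$ times in $\omega$, in the contour representation, yields
\begin{equation}\label{e.kernel}
L\,|\mathcal K(v,y')-\mathcal K_\infty(t,Y)|+|\mathcal K_\infty(t,Y)|+|\partial_t\mathcal K_\infty(t,Y)|\leq C_\kappa e^{\kappa|t|}(1+|Y|)^{-d}\,.
\end{equation}

\step{3} We define $g$ and check the bounds. Choose measurably a vertex $v_{y'}$ with $|\Phi(v_{y'})-(2L,Ly')|\leq C$, and set
\begin{equation*}
g(v)\coloneqq\int_{\R^{d-1}}\mathcal K(v,y')\,z(v_{y'})\,dy'\,.
\end{equation*}
This function is harmonic. The first two bounds follow from~\eqref{e.kernel} and $\mathcal K_\infty(0,\cdot)=0$.

For the third, let $|\ell(v)-2L|\leq r$. The network $V$ is quasi-isometric to $\Z^d$, so it satisfies the elliptic Harnack inequality~\cite{Delmotte}. The resulting H\"older estimate, in a ball of radius $cL$ about $v$, gives $|z(v_{y'})-z(v)|\leq C(|Y|+1/L)^{\gamma}$ for some $\gamma\in(0,1)$. The function $\mathcal K_\infty(1,\cdot)$ is a fixed Schwartz function of integral $1$, rescaled to width $1/\kappa$. Hence, by~\eqref{e.kernel},
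\begin{equation*}
|g(v)-z(v)|\leq C\kappa^{-\gamma}+C_\kappa L^{-\gamma}\,.
\end{equation*}
Fix $\kappa$ so that the first term is at most $1/8$, and take $L$ large.
\end{proof}

From now on $\kappa$ is fixed. In the next lemma, $u$ may grow at the same rate as the ramps that approximate it, while the error is still only $1/4$. This is what allows us to iterate.

\begin{lemma}\label{l.three}
For all large $L$ and all $j\in\R$, there are linear maps $T_0,T_1,T_2$ with the following property. Let $u$ be a function from $\{\ell>j-r\}$ to a real Hilbert space that is harmonic on $\{\ell>j\}$ and satisfies $\|u\|\leq e^{\kappa(\ell-j)_+/L}$. Then $T_iu$ is a ramp at level $j+iL$ of size $C/L$, it satisfies $\|T_iu\|\leq Ce^{\kappa(\ell-j)_+/L}$, and
\begin{equation*}
\|u-T_0u-T_1u-T_2u\|\leq1/4\qquad\text{on }\{\ell>j+2L\}\,.
\end{equation*}
\end{lemma}

\begin{proof}
Take $j=0$. Each value of the functions defined below is an absolutely convergent linear combination of values of $u$. So, by pairing with unit vectors, it is enough to treat real $u$.

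Write $H_{j'}f(v)\coloneqq\E_vf(v_{\tau_{j'}})$. The function $z\coloneqq H_0u$ is harmonic on $\{\ell>0\}$ and satisfies $|z|\leq1$. Let $g$ be given by Lemma~\ref{l.runge}, and set
\begin{equation*}
f_0\coloneqq u-z\,,\qquad f_1\coloneqq g\,,\qquad f_2\coloneqq H_{2L}g-g\qquad\text{and}\qquad T_iu\coloneqq f_i\,\one\{\ell>iL\}\,.
\end{equation*}
On $\{\ell>2L\}$, we have $u-\sum_iT_iu=z-H_{2L}g=H_{2L}(z-g)$, because $z$ is bounded and harmonic. This is at most $1/4$ in absolute value.

Each $f_i$ is harmonic on $\{\ell>iL\}$. It is bounded by $Ce^{\kappa\ell_+/L}$ on $\{\ell>iL-r\}$, and by $C/L$ on $\{iL-r<\ell\leq iL\}$. Stopping the walk when it leaves $\{iL<\ell<(i+1)L\}$ and using Lemma~\ref{l.levels}, we get $|f_i|\leq C(1+\ell-iL)/L$ in this slab. Above the slab, for $L\geq4\kappa$,
\begin{equation*}
|f_i|\leq Ce^{(\ell-iL)/4}\leq Ce^{-L/4}e^{(\ell-iL)/2}\,.
\end{equation*}
So $T_iu$ is a ramp at level $iL$ of size $C/L$.
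\end{proof}

\section{Proof of Theorem~\ref{t.local}}\label{s.proof}

The function $\ell$ in the theorem is the level. We construct $k_0$; adding $j$ to all levels gives $k_j$ with the same constants. The construction has a parameter $\eps\in(0,1/2)$, chosen in terms of $\alpha$, and a large parameter $L$, chosen last.

\subsection{The cascade}

For each integer $i\geq-1$ and each $p\in\Lambda_{iL}$, let $\eta_p$ be a random variable with
\begin{equation*}
\PP(\eta_p=-1)=1-\eps\qquad\text{and}\qquad\PP(\eta_p=\eps^{-1}-1)=\eps\,.
\end{equation*}
We regard the index sets $\Lambda_{iL}$ as disjoint, and take all these variables independent. They are centered, bounded by $1/\eps$, and satisfy $\E|\eta_p|\geq1$.

We define harmonic functions $u_n\colon\X\to L^2(\PP)$. The function $g_0\coloneqq(\ell+L)_+$ is a ramp at level $-L$ of size $1$, and we start from
\begin{equation*}
u_0\coloneqq\sum_{p\in\Lambda_{-L}}\eta_p\,(\theta_pg_0+R_pg_0)\,.
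\end{equation*}
Round $n\geq0$ takes place at level $j\coloneqq3nL$. For $\xi\in K$, let $u^\xi\coloneqq u_n(\xi,\cdot)$, a function on $V$. We make it harmonic on $\{\ell>j\}$ by setting
\begin{equation*}
\tilde u^\xi(v)\coloneqq u^\xi(v)+\E_v\sum_{t<\tau_j}\Delta u^\xi(v_t)\,,
\end{equation*}
where the expectation is over the walk only. With the maps $T_i$ of Lemma~\ref{l.three} at level $j$, we define $u_{n+1}\coloneqq u_n+F+R$, where
\begin{equation*}
F\coloneqq\sum_{i=0}^2\sum_{p\in\Lambda_{j+iL}}\eta_p\,\theta_pT_i\tilde u^p\qquad\text{and}\qquad R\coloneqq\sum_{i=0}^2\sum_{p\in\Lambda_{j+iL}}\eta_p\,R_pT_i\tilde u^p\,.
\end{equation*}
We show below that these series converge. Then $u_{n+1}$ is harmonic by Lemma~\ref{l.complete}, and $(u_n(x))_{n\geq0}$ is a martingale for each $x$.

To estimate $u_n$, fix a point $\xi_*\in K$. For $i\geq0$, call $p\in\Lambda_{iL}$ and its variable $\eta_p$ \textbf{near} if $|p-\xi_*|\leq2e^{-iL}$. Each round uses at most $C$ near variables. A round \textbf{succeeds} if all of them equal $-1$. The rounds succeed independently, and each fails with probability at most $C\eps$.

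We freeze the near variables at arbitrary values, and write $\|\cdot\|$ for the $L^2$ norm in the remaining variables. The first $n$ rounds involve only finitely many near variables, so convergence in $\|\cdot\|$ for every choice of their values implies convergence in $L^2(\PP)$. If the random variables $Y_p$ are independent of the family $(\eta_p)_{p\in\Lambda_{iL}}$, then the terms $\eta_pY_p$ that are not near are orthogonal. Hence
\begin{equation}\label{e.orth}
\Bigl\|\sum_{p\in\Lambda_{iL}}\eta_pY_p\Bigr\|\leq\frac C\eps\Bigl(\sum_{p\in\Lambda_{iL}}\|Y_p\|^2\Bigr)^{1/2}\,.
\end{equation}

With $\beta$ from Lemma~\ref{l.green}, define the weights
\begin{equation*}
w_j(\xi)\coloneqq\bigl(1+e^j|\xi-\xi_*|\bigr)^\beta\qquad\text{and}\qquad\Omega_j(\xi,v)\coloneqq w_j(\xi)\,e^{\kappa(\ell(v)-j)_+/L}\,.
\end{equation*}
For $j=3nL$, let $Z_n$ be the least number such that, on $\{\ell>j-r\}\subset\X$ and for all $|b|\leq re^{-j}$,
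\begin{equation}\label{e.Z}
\|u_n\|\leq Z_n\Omega_j\qquad\text{and}\qquad\|\nabla_bu_n\|\leq Z_ne^{j-L/2}|b|\,\Omega_j\,.
\end{equation}
Thus $Z_n$ is a function of the near variables.

\begin{lemma}\label{l.round}
There is $C_1\geq1$ such that the following holds for each $\eps\in(0,1/2)$ and all sufficiently large $L$, depending on $\eps$. If $Z_n<\infty$, then $u_{n+1}$ is well defined and $Z_{n+1}\leq C_1Z_n/\eps$. If round $n$ succeeds, then $Z_{n+1}\leq Z_n/2$. Moreover,
\begin{equation}\label{e.increment}
\|u_{n+1}(\xi_*,v)-u_n(\xi_*,v)\|\leq\frac{C_1Z_n}\eps\,e^{-\beta(3nL-\ell(v))_+}\qquad\text{if }\ell(v)\leq3(n+1)L\,.
\end{equation}
\end{lemma}

\begin{proof}
Write $j\coloneqq3nL$ and $j'\coloneqq j+3L$. All the estimates are homogeneous, so we take $Z_n=1$.

\step{1} We compare $u^\xi$ with its ramps. Since $u_n$ is harmonic on $\X$,
\begin{equation*}
\Delta u^\xi(v)=-\sum_s\mu(s)\,\nabla_{b(v,s)}u_n(\xi,vs)\,.
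\end{equation*}
By~\eqref{e.steps} and~\eqref{e.Z}, for $L\geq2\kappa$ this has norm at most $Ce^{-L/2}e^{-(\ell(v)-j)/2}w_j(\xi)$ when $\ell(v)>j$. Lemma~\ref{l.levels} then gives
\begin{equation}\label{e.tilde}
\|\tilde u^\xi-u^\xi\|\leq Ce^{-L/2}w_j(\xi)\qquad\text{on }\{\ell>j-r\}\,.
\end{equation}
So Lemma~\ref{l.three} applies to a multiple of $\tilde u^\xi$. It shows that $T_i\tilde u^\xi$ is a ramp at level $j+iL$ of size $Cw_j(\xi)/L$, that $\|T_i\tilde u^\xi\|\leq C\Omega_j(\xi,\cdot)$, and that
\begin{equation}\label{e.approx}
\Bigl\|u^\xi-\sum_{i=0}^2T_i\tilde u^\xi\Bigr\|\leq\Bigl(\frac14+Ce^{-L/2}\Bigr)w_j(\xi)\qquad\text{on }\{\ell>j+2L\}\,.
\end{equation}
If $|p-\xi|\leq e^{-j}$, then~\eqref{e.Z} and~\eqref{e.tilde} give $\|\tilde u^p-\tilde u^\xi\|\leq Ce^{-L/2}\Omega_j(\xi,\cdot)$. Applying Lemma~\ref{l.three} to this difference, we get
\begin{equation}\label{e.mismatch}
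\|T_i\tilde u^p-T_i\tilde u^\xi\|\leq Ce^{-L/2}\Omega_j(\xi,\cdot)\,.
\end{equation}

\step{2} We bound $F$ and $R$. Let $|b|\leq e^{-j-2L}$. The sums defining $F$ and $\nabla_bF$ have at most $C$ nonzero terms at each point. So, by Step~1 and~\eqref{e.theta},
\begin{equation}\label{e.F}
\|F\|\leq\frac C\eps\,\Omega_j\,\one\{\ell>j\}\qquad\text{and}\qquad\|\nabla_bF\|\leq\frac C\eps\,e^{j+2L}|b|\,\Omega_j\,.
\end{equation}
For $p\in\Lambda_{j+iL}$, we have $w_j(p)\leq w_j(\xi)(1+e^{j+iL}|\xi-p|)^\beta$. We combine this with~\eqref{e.orth}, Lemma~\ref{l.complete} and Lemma~\ref{l.green}. They show that the series defining $R$ converges everywhere on $\X$, and that
\begin{equation}\label{e.R}
\|R\|\leq\frac C{\eps L}\,w_j\,e^{-\beta(j-\ell)_+}\qquad\text{and}\qquad\|\nabla_bR\|\leq\frac C{\eps L}\,e^{j+2L}|b|\,w_j\,.
\end{equation}
At $\xi=\xi_*$ we have $w_j=1$, so~\eqref{e.F} and~\eqref{e.R} give~\eqref{e.increment}.

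\step{3} We estimate $Z_{n+1}$. In this step we work on $\{\ell>j'-r\}$. We have
\begin{equation*}
w_j\leq w_{j'}\leq\Omega_{j'}\qquad\text{and}\qquad\Omega_j\leq e^{3\kappa}\,\frac{w_j}{w_{j'}}\,\Omega_{j'}\,.
\end{equation*}
If $|b|\leq re^{-j'}$, then $|b|\leq e^{-j-2L}$ for large $L$. So~\eqref{e.Z}, \eqref{e.F} and~\eqref{e.R} give
\begin{equation}\label{e.next}
\|u_{n+1}\|\leq\frac C\eps\,\frac{w_j}{w_{j'}}\,\Omega_{j'}\qquad\text{and}\qquad\|\nabla_bu_{n+1}\|\leq\frac{Ce^{-L/2}}\eps\,e^{j'-L/2}|b|\,\Omega_{j'}\,.
\end{equation}
This proves that $Z_{n+1}\leq C_1/\eps$.

Now suppose that the round succeeds. For large $L$, the prefactor $Ce^{-L/2}/\eps$ in~\eqref{e.next} is at most $1/2$, so it remains to show that $\|u_{n+1}\|\leq\Omega_{j'}/2$. If $|\xi-\xi_*|\geq e^{-j-2L}$, then $w_j(\xi)/w_{j'}(\xi)\leq(2e^{-L})^\beta$, and this follows from~\eqref{e.next} for large $L$. If $|\xi-\xi_*|<e^{-j-2L}$, then every $p$ in the round with $\theta_p(\xi)\neq0$ is near, so $\eta_p=-1$. Since each family $(\theta_p)$ sums to $1$,
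\begin{equation*}
u_{n+1}(\xi,\cdot)=\Bigl(u^\xi-\sum_{i=0}^2T_i\tilde u^\xi\Bigr)+\sum_{i=0}^2\sum_{p\in\Lambda_{j+iL}}\theta_p(\xi)\bigl(T_i\tilde u^\xi-T_i\tilde u^p\bigr)+R(\xi,\cdot)\,.
\end{equation*}
By~\eqref{e.approx}, \eqref{e.mismatch} and~\eqref{e.R}, its norm is at most $\bigl(\frac14+Ce^{-L/2}+C/(\eps L)\bigr)\Omega_{j'}$. This is at most $\Omega_{j'}/2$ for large $L$.
\end{proof}

\subsection{The limit}

Choose $\eps$ so small that
\begin{equation*}
\rho\coloneqq2^{-\alpha}+C\eps\,(C_1/\eps)^\alpha<1\,,
\end{equation*}
where $C\eps$ is the bound on the probability that a round fails. This is possible because $\alpha<1$. Then choose $L$ so large that Lemma~\ref{l.round} applies, that $(C_1/\eps)e^{-3\beta L}\leq1/2$, and that the last inequality in~\eqref{e.L1} below holds. We write $C'$ for constants that may depend on $\alpha$, $\eps$ and $L$, but not on $\xi_*$.

By~\eqref{e.orth} and Lemmas~\ref{l.green} and~\ref{l.complete},
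\begin{equation}\label{e.u0}
\Bigl\|u_0-g_0\sum_{p\in\Lambda_{-L}}\eta_p\theta_p\Bigr\|\leq\frac C\eps\,e^{-\beta(-L-\ell)_+}\,.
\end{equation}
This bound and the corresponding one for $\nabla_b$ show that $Z_0\leq C'$. The rounds succeed independently, so Lemma~\ref{l.round} gives
\begin{equation}\label{e.Zn}
Z_n\leq C'(C_1/\eps)^n\qquad\text{and}\qquad\E Z_n^\alpha\leq C'\rho^n\,.
\end{equation}
To estimate at a point $x=(\xi,v)$, we take $\xi_*=\xi$, and we write $\ell(x)\coloneqq\ell(v)$.

\step{1} We construct $k_0$ and bound it at low levels. By~\eqref{e.increment}, the first bound in~\eqref{e.Zn} and the choice of $L$,
\begin{equation*}
\|u_{n+1}(x)-u_n(x)\|_{L^2(\PP)}\leq C'2^{-n}e^{\beta\ell(x)}\qquad\text{if }\ell(x)\leq3(n+1)L\,.
\end{equation*}
So $u_n(x)$ converges in $L^2(\PP)$ to a limit $k_0(x)$. The pullback of $k_0$ to the countable set $\Gamma$ is almost surely harmonic. Adding~\eqref{e.u0}, we get
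\begin{equation}\label{e.L2}
\|k_0(x)\|_{L^2(\PP)}\leq C'e^{\beta\ell(x)}\qquad\text{if }\ell(x)\leq1\,.
\end{equation}
This gives~\eqref{e.decay} when $\ell(x)\leq0$.

\step{2} We bound $k_0$ at high levels. Let $3nL\leq\ell(x)<3(n+1)L$ with $n\geq0$. By~\eqref{e.Z}, $\|u_n(x)\|\leq CZ_n$, and by~\eqref{e.increment}, $\|u_{m+1}(x)-u_m(x)\|\leq C'Z_m$ for $m\geq n$. Given the near variables, the conditional mean of $|Y|^\alpha$ is at most $\|Y\|^\alpha$. Since $t\mapsto t^\alpha$ is subadditive, \eqref{e.Zn} gives
\begin{equation*}
\E|k_0(x)|^\alpha\leq C'\sum_{m\geq n}\E Z_m^\alpha\leq C'\rho^n\,.
\end{equation*}
This proves~\eqref{e.decay}.

\step{3} We prove~\eqref{e.nondeg}. Let $0\leq\ell(x)<1$. Some $p\in\Lambda_{-L}$ has $\theta_p(\xi)\geq c$, so conditioning on this $\eta_p$ gives $\E|\sum_p\eta_p\theta_p(\xi)|\geq c$. By the martingale property and~\eqref{e.u0},
\begin{equation}\label{e.L1}
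\E|k_0(x)|\geq\E|u_0(x)|\geq cL-C/\eps\geq3\,.
\end{equation}
By periodicity and~\eqref{e.L2}, there is $x'$ within distance $C'$ of $x$ whose level is so low that $\E|k_0(x')|\leq1$. Then $Y\coloneqq|k_0(x)-k_0(x')|$ satisfies $\E Y\geq2$ and $\E Y^2\leq C'$. The Paley--Zygmund inequality gives $\PP(Y\geq1)\geq1/C'$.\qed

\section{Polynomial growth}\label{s.poly}

We now prove Theorem~\ref{t.main}(b). A finitely generated linear or virtually solvable group that does not have exponential growth is virtually nilpotent~\cite{Milnor,Wolf,Tits}. As in~\cite{BR}, we play analyticity against the number of sign changes that stationarity forces. Here we have analyticity only in central directions, so we remove these directions one layer at a time.

\begin{proof}[Proof of Theorem~\ref{t.main}(b)]
Let $\Gamma$ be virtually nilpotent with $|B_n|\leq Cn^d$ for $n\geq1$, and let $\E(\log^+|h(o)|)^d<\infty$. By stationarity, for every $\delta>0$,
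\begin{equation*}
\sum_{x\in\Gamma}\PP\bigl(\log^+|h(x)|>\delta\operatorname{dist}(o,x)\bigr)\leq C\,\E\bigl(1+\delta^{-1}\log^+|h(o)|\bigr)^d<\infty\,.
\end{equation*}
So almost surely $\|h\|_{\ell^2(B_n)}\leq e^{o(n)}$. Let $z\in\Gamma$ have a finite conjugacy class.

\step{1} We show that, almost surely, $n\mapsto h(z^n)$ is the restriction to $n\geq0$ of an entire function of exponential type zero. The operator $Tu(x)\coloneqq u(zx)-u(x)$ preserves harmonicity. The point $zx=x(x^{-1}zx)$ is within a bounded distance of $x$. So the discrete Caccioppoli inequality gives, for harmonic $u$ and integers $n\geq0$ and $R\geq1$,
\begin{equation*}
\|Tu\|_{\ell^2(B_n)}\leq CR^{-1}\|u\|_{\ell^2(B_{n+R+C})}\,,
\end{equation*}
where $C$ now depends on $z$. Iterating with $R$ fixed, we get $|T^mh(o)|\leq(C/R)^me^{o(m)}$. Since $R$ is arbitrary, $|T^mh(o)|^{1/m}\to0$. Define
\begin{equation*}
f(w)\coloneqq\sum_{m\geq0}\binom wmT^mh(o)\qquad(w\in\C)\,.
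\end{equation*}
Then $f(n)=h(z^n)$ for integers $n\geq0$, and $f$ is real on $\R$. The inequality $\sum_m|\binom wm|\delta^m\leq(1-\delta)^{-|w|}$, for $0<\delta<1$, shows that $f$ is entire and of exponential type zero.

\step{2} We show that $h(z)=h(o)$ almost surely. Fix $t\in\R$. By Jensen's formula, $f-t$ either vanishes identically or has $o(n)$ zeros in $[0,n]$. In both cases, the number of integers $0\leq i<n$ with $(h(z^i)-t)(h(z^{i+1})-t)<0$ is $o(n)$. By stationarity, its expectation is $n\,\PP\bigl((h(o)-t)(h(z)-t)<0\bigr)$. Dominated convergence shows that this probability is zero. The claim follows by letting $t$ range over the rationals.

\step{3} We induct on the Hirsch length. If $\Gamma$ is finite, the maximum principle applies. Otherwise, $\Gamma$ has a torsion-free nilpotent normal subgroup of finite index. Its center $Z$ is infinite and normal in $\Gamma$, and the elements of $Z$ have finite conjugacy classes. By Step~2 and stationarity, almost surely $h(xz)=h(x)$ for all $x\in\Gamma$ and $z\in Z$. So $h$ descends to a stationary harmonic function on $\Gamma/Z$. This group has smaller Hirsch length and satisfies the same volume bound.
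\end{proof}

\section{Arbitrary groups of exponential growth}\label{s.general}

The proof of Theorem~\ref{t.general} rests on a factorization. With $f_s\coloneqq\delta_o+s\nu$,
\begin{equation*}
\delta_o-\mu_s=f_s*(\delta_o-\nu)\,,
\end{equation*}
so every solution of $h*f_s=0$ is $\mu_s$-harmonic. The function $f_s$ has the convolution inverse
\begin{equation*}
G_s\coloneqq\sum_{t\geq0}(-s)^t\nu^{*t}\in\ell^1(\Gamma)\,.
\end{equation*}
We show that $G_s\notin\ell^\alpha$ for small $\alpha$, and we obtain a stationary solution at the critical exponent. For $0<\alpha\leq1$, the quantity $\|u\|_\alpha^\alpha\coloneqq\sum_x|u(x)|^\alpha$ is subadditive, and submultiplicative under convolution.

\begin{proof}[Proof of Theorem~\ref{t.general}]
Let $S_n$ be the sphere of radius $n$ for the support of $\nu$. The sequence $|S_n|$ is submultiplicative and the growth is exponential, so $|S_n|\geq e^{cn}$ for some $c>0$.

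\step{1} We show that, for almost every $s$, there is $\alpha>0$ with $G_s\notin\ell^\alpha$. For $x\in S_n$, the function
\begin{equation*}
F_x(s)\coloneqq(-s)^{-n}G_s(x)=\sum_{t\geq n}(-s)^{t-n}\nu^{*t}(x)
\end{equation*}
is holomorphic in the unit disk. It satisfies $|F_x(s)|\leq1/(1-|s|)$ and $F_x(0)=\nu^{*n}(x)\geq e^{-Cn}$. For a compact interval $I\subset(0,1)$, the Poisson--Jensen formula in a slightly smaller disk gives
\begin{equation*}
\int_I\log^-|F_x(s)|\,ds\leq C(I)\bigl(1+\log^-F_x(0)\bigr)\,.
\end{equation*}
Hence $\int_I\log^-|G_s(x)|\,ds\leq C(I)n$ for $n\geq1$. By Fatou's lemma, for almost every $s$,
\begin{equation*}
\liminf_{n\to\infty}\frac1{n|S_n|}\sum_{x\in S_n}\log^-|G_s(x)|<\infty\,.
\end{equation*}
For such $s$, there is $A>0$ such that $|G_s|\geq e^{-An}$ on half of $S_n$ for infinitely many $n$. So $G_s\notin\ell^\alpha$ for $\alpha<c/A$. Fix such an $s$, and drop it from the notation $f_s$ and $G_s$.

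\step{2} We show that $\alpha_*\coloneqq\inf\{\alpha\in(0,1]:G\in\ell^\alpha\}$ lies in $(0,1)$ and that $\|G\|_\alpha\to\infty$ as $\alpha\downarrow\alpha_*$. Suppose that $G\in\ell^\alpha$ for some $\alpha\leq1$. Choose a finitely supported $G'$ so close to $G$ that
\begin{equation*}
E\coloneqq\delta_o-f*G'=f*(G-G')
\end{equation*}
satisfies $\|E\|_\alpha<1$. Since $E$ has finite support, $\|E\|_{\alpha'}<1$ for some $\alpha'<\alpha$. Then $G=G'*\sum_{m\geq0}E^{*m}\in\ell^{\alpha'}$. So $\alpha_*<1$, and the infimum is not attained. By Step~1, $\alpha_*>0$. The divergence of $\|G\|_\alpha$ follows by monotone convergence.

\step{3} We pass to the limit. For $\alpha\in(\alpha_*,1)$, let $(W_\alpha(x))_{x\in\Gamma}$ be independent standard symmetric $\alpha$-stable variables, and set
\begin{equation*}
h_\alpha\coloneqq\frac{W_\alpha*G}{\|G\|_\alpha}\,.
\end{equation*}
The series converges absolutely almost surely. The law of $h_\alpha$ is invariant under left translations, and each $h_\alpha(x)$ is standard symmetric $\alpha$-stable. So these laws are tight on $\R^\Gamma$ as $\alpha\downarrow\alpha_*$. By Step~2, $h_\alpha*f=W_\alpha/\|G\|_\alpha$ tends to zero in probability at each point.

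Any limit point $h$ is therefore stationary and satisfies $h*f=0$, so it is $\mu_s$-harmonic. The variable $h(o)$ is standard symmetric $\alpha_*$-stable. In particular, it is almost surely nonzero, and it has all moments of positive order less than $\alpha_*$. The only constant solution of $h*f=0$ is zero, so $h$ is almost surely nonconstant.
\end{proof}

\end{document}
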